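\documentclass{amsart}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\mso}{{\sc mso}\xspace}
\newcommand{\msou}{{\sc mso+u}\xspace}
\newcommand{\msopu}{{\sc mso+pu}\xspace}
\newcommand{\UU}{\mathsf U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ex}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Unboundedness with Polynomial Thresholds is Almost Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monadic second-order logic over $\omega$-words becomes undecidable once it can say that sizes are unbounded, and the known decidable fragments restrict negation or set quantification. We show that neither restriction is needed if sizes are compared with polynomial thresholds, and the exponents carry an arbitrarily small tolerance. The same holds for cost monadic logic extended with negation. It follows that every sentence can be decided exactly for almost every choice of its exponents.
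\end{abstract}

\maketitle

\section{Introduction}
B\"uchi's decision procedure~\cite{Buchi62} for monadic second-order logic (\mso) over $(\omega,<)$ handles every sentence, however its negations and set quantifiers are nested. The logic can say that something happens again and again, but it cannot say anything about how long one has to wait. Is there an algorithm of the same generality for a logic that can? We first recall why the answer has seemed to be no.

\paragraph*{What cannot be added?}
Exact statements about sizes lead quickly to arithmetic. This is so for equicardinality~\cite{KlaedtkeRuess03}, and in fact for every cardinality relation that is not already definable~\cite{Bes13}. The unbounding quantifier of Boja\'nczyk~\cite{Boj04} was designed to avoid the problem: it says only that a formula holds for finite sets of arbitrarily large size. Nevertheless the resulting logic \msou is undecidable~\cite{BPT16}. Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche~\cite{BKSZ20} showed that this is no accident. Adding any non-regular $\omega$-language with a neutral letter to \mso produces all of \msou, and so no Boolean-closed full trio beyond the $\omega$-regular languages is decidable.

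\paragraph*{What can be given up?}
Two ways around this obstacle are well developed. The first gives up quantification over infinite sets, and weak \msou is decidable~\cite{Boj11}. The second gives up negation. The $\omega B$-regular and $\omega S$-regular languages of~\cite{BC06} are two dual classes, and neither is closed under complement. In Colcombet's cost monadic logic~\cite{Col13} there is a predicate $|X|\le n$, which may be used only positively. Magnitude monadic logic~\cite{ColMag13} allows several bounds over finite words, which live at different orders of magnitude.

A third possibility is to give up exactness. Comparing two distance automata is undecidable~\cite{Krob94}, but Colcombet and Daviaud~\cite{CD13} can do it up to a factor $1+\varepsilon$. Colcombet, Daviaud and Zuleger~\cite{CDZ14} compute the growth exponent of a max-plus automaton. These results, which are the closest to ours, concern fixed patterns of quantifiers. Dreier, Ganian and Hamm~\cite{DGH23} evaluate certain \mso formulas with comparisons of sizes approximately, but on a given finite graph. Tolerance is not always a remedy: for probabilistic automata~\cite{CL89} and for timed automata~\cite{HR00} there are undecidability results that survive it.

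\paragraph*{Is tolerance enough?}
We show that for sizes measured on a polynomial scale it is, with no restriction on the formulas. Number the positions $1,2,\ldots$. For a number $\gamma$, define the quantifier
\[
\UU^\gamma X.\ \varphi(X)
\]
to mean that infinitely many nonempty finite sets $X$ satisfy both $\varphi(X)$ and
\[
|X|\ \ge\ (\max X)^\gamma .
\]
Write \msopu, for \emph{polynomial unboundedness}, for the extension of \mso by these quantifiers, with $\gamma$ rational. They can be negated, nested and mixed with quantifiers over arbitrary sets.

\begin{example}\label{ex:blocks}
For $0<\gamma<1$, let $L_\gamma$ consist of the words $a^{k_1}ba^{k_2}b\cdots$ in which infinitely many blocks of $a$'s have length at least $t^\gamma$, where $t$ is the last position of the block. This language is definable in \msopu. It is nonempty and contains no ultimately periodic word. Hence for $0<\alpha<\beta<1$ no $\omega$-regular language lies between $L_\beta$ and $L_\alpha$. In other words, a tolerance in the exponents does not bring us back to \mso.
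\end{example}

\begin{example}
Let a protocol be given by an $\omega$-regular relation between inputs and outputs. The logic can say that for every input whose bursts at time $t$ are eventually shorter than $t^{1/3}$, there is an output whose delays are eventually shorter than $t^{1/2}$ and whose idle periods infinitely often reach $t^{1/4}$. Here the new quantifier occurs with both signs below an alternation of quantifiers over infinite sets.
\end{example}

Formulas are built with $\land,\lor,\neg$ and quantifiers. An occurrence of $\UU^\gamma$ is \emph{positive} if it is under an even number of negations, and \emph{negative} otherwise. Let $\varphi^{s}$ be the result of replacing $\gamma$ by $\gamma-s$ at the positive occurrences in $\varphi$, and by $\gamma+s$ at the negative ones. If $s\le t$ then $\varphi^s$ implies $\varphi^t$. Our main result is the following.

\begin{theorem}\label{thm:main}
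There is an algorithm which inputs a sentence $\varphi$ of \msopu and a rational $\varepsilon>0$, always halts, and satisfies
\[
\varphi \text{ is true in $(\omega,<)$}\quad\Rightarrow\quad\text{the answer is yes}\quad\Rightarrow\quad\varphi^\varepsilon\text{ is true in $(\omega,<)$}.
\]
\end{theorem}

This form of guarantee is known as $\delta$-decidability in the setting of the real numbers~\cite{GAC12}. The tolerance cannot be removed, see Proposition~\ref{prop:undecidable}. It does however matter only for a closed null set of exponents, see Corollary~\ref{cor:generic}.

We derive Theorem~\ref{thm:main} from a version in which the scale is a parameter $n$, as in cost monadic logic. Define \emph{cost \mso with negation} to be \mso, over finite words and $\omega$-words, extended with atomic formulas $|X|\ge n^\gamma$ for rational $\gamma$. There is no restriction on their signs. The formula $\varphi^s$ is defined as before.

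\begin{theorem}\label{thm:cost}
There is an algorithm which inputs a sentence $\varphi$ of cost \mso with negation and a rational $\varepsilon>0$, always halts, and satisfies, for all sufficiently large~$n$,
\[
\varphi \text{ is satisfiable at $n$}\quad\Rightarrow\quad\text{the answer is yes}\quad\Rightarrow\quad\varphi^\varepsilon\text{ is satisfiable at $n$}.
\]
\end{theorem}

\begin{example}
Given a distance automaton, let $\varphi$ say that the word is accepted and that every accepting run has at least $n$ costly transitions. With $\varepsilon=1/2$, the answer is yes exactly when the automaton is not limited. Thus Theorem~\ref{thm:cost} contains Hashiguchi's theorem~\cite{Has82}. In the same way it decides boundedness for cost monadic logic over words. Our proof uses neither result.
\end{example}

Both theorems rest on a closure property. We work with pairs of languages, a strict one and a relaxed one, which can be told apart by an \mso formula once the word carries an annotation whose correctness is checked by rough counting. This class of pairs is closed under Boolean operations by design. We prove that it is also closed under projection. It therefore has the closure properties of \mso, contains counting conditions with neutral letters, and admits an emptiness test. By~\cite{BKSZ20}, this combination is impossible for a class of single $\omega$-languages.

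Section~\ref{sec:cert} defines the class. Section~\ref{sec:runs} contains the central argument, which certifies the absence of a run with prescribed weights by induction on the number of states. Section~\ref{sec:forests} deduces the projection and emptiness results. The two theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:exact} is about exact thresholds.

\section{Certificates}\label{sec:cert}
In this section we define the annotations, and show that they can count.

A \emph{word} is nonempty, and is finite or of length $\omega$. A \emph{cut} is a position or $0$. Cuts $x\le y$ delimit the interval $(x,y]$. The parameter $n>1$ is a real number, and $n^{-\infty}=0$. \emph{For large $n$} means for all $n$ above a threshold, which may depend on the formulas, automata and rationals under discussion, but not on the words. These thresholds never need to be computed.

The \emph{type} of a word, for a quantifier rank that will be clear from the context, is the set of \mso sentences of that rank which it satisfies. We use the standard facts about types~\cite{Shelah75,Thomas97}. The types of finite words form a computable finite semigroup. Whether a finite or infinite concatenation of finite words satisfies a given sentence depends only on the sequence of their types, and the dependence is effectively \mso-definable.

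A \emph{test} consists of \mso formulas $\iota(x,y)$ and $P(z)$, a rational $\alpha$, and a direction, which is upper or lower. A word passes the test \emph{with slack $\delta$} if for all cuts $x<y$ that satisfy $\iota$, the number of positions in $(x,y]$ that satisfy $P$ is
\[
\text{at most } n^{\alpha+\delta}\quad\text{(upper test)},\qquad\qquad\text{at least } n^{\alpha-\delta}\quad\text{(lower test)}.
\]

\begin{definition}
A \emph{certificate} over $\Sigma$ consists of a finite alphabet $\Gamma$, an \mso sentence and finitely many tests over $\Sigma\times\Gamma$, and a rational $\delta>0$. An \emph{annotation} of a word over $\Sigma$ is a labelling of its positions by $\Gamma$. It is \emph{exact} if the annotated word satisfies the sentence and passes the tests with slack $0$. It is \emph{admissible} if the same holds with slack $\delta$. The certificate is \emph{total} if, for large $n$, every word has an exact annotation.
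\end{definition}

A \emph{relation} is a condition on $n$, on a word, and on a tuple of cuts in the word. If the tuple is empty we call it a \emph{property}.

\begin{definition}
For relations $A$ and $B$, write $A\prec B$ if there are a total certificate and an \mso formula $\theta$ over annotated words such that
\[
A\ \Rightarrow\ \theta\ \Rightarrow\ B
\]
holds for large $n$, for every word, every admissible annotation of it, and every tuple of cuts. We call $\theta$ an \emph{interpolant}.
\end{definition}

Note that a single annotation serves all tuples of cuts. All our statements about $\prec$ are effective, in the sense that their proofs compute the certificate and the interpolant.

Several certificates can be used together, with the least of their slacks. They can also be stacked, so that one annotates a word which already carries the annotation of another. Both operations preserve totality. It follows that if $A\prec B$ and $A'\prec B'$, then
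\[
\neg B\prec\neg A,\qquad A\land A'\prec B\land B',\qquad A\lor A'\prec B\lor B',\qquad \exists x\,A\prec\exists x\,B,
\]
where $x$ ranges over cuts. Also $A\prec A$ when $A$ is \mso-definable.

A \emph{weight} is either $0$ or an expression $n^r$ with $r\ge0$ rational. A sum of weights is therefore either $0$ or at least $1$.

\begin{lemma}\label{lem:count}
Let positions be assigned weights from a finite set, in an \mso-definable way, and let $W(x,y)$ be the total weight of $(x,y]$. For rationals $\alpha<\beta$,
\[
(W\le n^\alpha)\prec(W\le n^\beta)\qquad\text{and}\qquad(W\ge n^\beta)\prec(W\ge n^\alpha).
\]
\end{lemma}
\begin{proof}
Let $\gamma=(\alpha+\beta)/2$. We prove the first statement. The second follows by negating the first one for $\alpha<\gamma$.

Suppose that the weights are $0$ and $1$. If $\alpha<0$, then $W=0$ is an interpolant. Otherwise the annotation is a set of marks, with two tests: an interval with no mark has weight at most $n^\gamma$, and an interval with two marks has weight at least $n^\gamma$. The slack is $\delta=(\beta-\alpha)/4$. Marking every $\lceil n^\gamma\rceil$-th position of weight $1$ gives an exact annotation. The interpolant says that $(x,y]$ has at most one mark. It follows from $W\le n^\alpha$, and it implies $W\le 2n^{\gamma+\delta}+1\le n^\beta$ for large $n$.

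In general, let $W_r$ count the positions of weight $n^r$. Take the conjunction, over all $r$, of interpolants for $(W_r\le n^{\alpha-r})\prec(W_r\le n^{\gamma-r})$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $D$ be an \mso formula about intervals. Let $\nu(x,y)$ be the largest number of disjoint nonempty intervals in $(x,y]$ that satisfy $D$. Then $(\nu\ge n^\beta)\prec(\nu\ge n^\alpha)$ for rationals $\alpha<\beta$.
\end{lemma}
\begin{proof}
Let $p_0=0$, and let $p_{i+1}$ be the least $y$, if there is one, such that $D(x,y)$ holds for some $x$ with $p_i\le x<y$. The set $P=\set{p_1,p_2,\ldots}$ is \mso-definable. Every nonempty interval that satisfies $D$ meets $P$, and every $(p_i,p_{i+1}]$ contains such an interval. So the number $k$ of elements of $P$ in $(x,y]$ satisfies $k-1\le\nu\le k$. Take the conjunction of $\nu\ge1$ with an interpolant for $(k\ge n^\beta)\prec(k\ge n^{(\alpha+\beta)/2})$. It follows from $\nu\ge n^\beta$, and it implies $\nu\ge k/2\ge n^\alpha$ for large $n$.
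\end{proof}

\section{Weighted runs}\label{sec:runs}
In this section we interpolate the relation ``there is a run on $(x,y]$ with weights in a given range''. One annotation has to account for all intervals at once, and also for the runs that do not exist. The idea is to write a single cheapest run on the word. Every other run is made of detours from it, and detours belong to an automaton with one state fewer.

Automata are nondeterministic, and may have parallel transitions. Suppose that each transition has two weights, called its \emph{cost} and its \emph{gain}. Both are summed along a run. For $\alpha\in\Q$ and $\beta\in\Q\cup\set{-\infty}$, an \emph{$(\alpha,\beta)$-run} is a run of cost at most $n^\alpha$ and gain at least $n^\beta$. Given a class of runs, an \emph{$(\alpha,\beta)$-interpolant with error $\varepsilon$} is a family, indexed by pairs of states $p,q$, of interpolants for
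\begin{gather*}
\text{the class has an $(\alpha,\beta)$-run from $p$ to $q$ on $(x,y]$}\\
\prec\quad\text{the class has an $(\alpha+\varepsilon,\beta-\varepsilon)$-run from $p$ to $q$ on $(x,y]$.}
\end{gather*}
For empty runs and for single transitions there are interpolants with no error. Unions of classes are handled by disjunction. For concatenations we use the following observation.

\begin{lemma}\label{lem:concat}
Suppose that each of $k$ classes has an $(\alpha,-\infty)$-interpolant and an $(\alpha,\beta-\varepsilon)$-interpolant with error $\varepsilon$. Then their concatenation has an $(\alpha,\beta)$-interpolant with error $2\varepsilon$.
\end{lemma}
\begin{proof}
Say that the interval splits into $k$ parts with matching states, so that every part satisfies its first interpolant and some part satisfies its second one. This is correct as soon as $k\le n^\varepsilon$.
\end{proof}

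\begin{lemma}\label{lem:runs}
For every automaton, all $\alpha,\beta$ and every rational $\varepsilon>0$, the class of all runs has an $(\alpha,\beta)$-interpolant with error $\varepsilon$.
\end{lemma}
\begin{proof}
Induction on the number of states, for all alphabets at once. With no states there is nothing to prove. Assume $\varepsilon<1$, and let $\eta=\varepsilon/10$. For every letter and every two states, add a transition of gain $0$ and of cost $n^r$ for some $r>\max(0,\alpha+\varepsilon)$. This changes neither the $(\alpha,\beta)$-runs nor the $(\alpha+\varepsilon,\beta-\varepsilon)$-runs.

\smallskip\noindent\emph{The reference run.}
The first layer of the annotation is a run $\pi$ on the whole word. Another run \emph{meets} $\pi$ at a cut if it has the same state there. It is \emph{avoiding} if it never meets $\pi$, and \emph{anchored} if it meets $\pi$ at both of its ends. A \emph{detour} is a nonempty anchored run which meets $\pi$ only at its ends. Every anchored run is a concatenation of detours.

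At each cut, number the states other than that of $\pi$ in increasing order. The avoiding runs then become the runs of an automaton which reads the word annotated with $\pi$, and has one state fewer. By induction they have interpolants for all parameters and all errors. A detour is a single transition, or an avoiding run between two transitions. So by Lemma~\ref{lem:concat} the same is true of detours. Let
\begin{itemize}
\item $D_{a,b}(x,y)$ be an $(a,b)$-interpolant for detours, with error $\eta$;
\item $\Pi_a(x,y)$ be an interpolant between ``$\pi$ costs at most $n^a$ on $(x,y]$'' and ``$\pi$ costs at most $n^{a+\eta}$ on $(x,y]$'', as in Lemma~\ref{lem:count}.
\end{itemize}
We use finitely many of these, and stack their certificates on top of $\pi$.

Let $G$ consist of $-1$ and of the multiples of $\eta$ in $[0,\max(\alpha,0)+\eta]$. The \emph{grade} of a cost $c\le n^\alpha$ is the least $a\in G$ with $c\le n^a$. If $c=0$ the grade is $-1$. Otherwise it is nonnegative, and $n^{a-\eta}<c$. Add to the certificate the \mso condition
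\begin{equation}\label{eq:cheap}
D_{a,-\infty}(x,y)\ \Rightarrow\ \Pi_{a+\eta}(x,y)\qquad\text{for all $a\in G$ and all $x<y$.}
\end{equation}
The certificate remains total. Indeed, every word has a run $\pi$ each of whose finite pieces is cheapest among the runs on the same interval with the same end states. For a finite word take a cheapest run, and for an $\omega$-word use K\"onig's lemma. For this $\pi$ and exact annotations on top of it, $D_{a,-\infty}(x,y)$ gives a detour of cost at most $n^{a+\eta}$. Then $\pi$ costs no more on $(x,y]$, and so $\Pi_{a+\eta}(x,y)$ holds.

Consider now any admissible annotation, and a detour whose cost $c\le n^\alpha$ has grade $a$. By~\eqref{eq:cheap}, the cost of $\pi$ on the same interval is at most $n^{a+2\eta}$. If $c>0$, this is at most $n^{3\eta}c$. If $c=0$, it is below $1$, so the cost of $\pi$ there is $0$. Summing over detours, we get
\begin{equation}\label{eq:anchored}
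\text{some anchored run on $(x,y]$ costs at most $n^\alpha$}\quad\Rightarrow\quad\Pi_{\alpha+3\eta}(x,y).
\end{equation}

\smallskip\noindent\emph{Anchored runs.}
We claim that for every $\beta'$ the anchored runs have an $(\alpha,\beta')$-interpolant with error $5\eta$. Since $\pi$ is itself anchored, \eqref{eq:anchored} shows that $\Pi_{\alpha+3\eta}$ works for $\beta'=-\infty$. For finite $\beta'$ we may assume $\beta'\ge0$, because a nonzero gain is at least $1$.

Let $G'$ be the set of multiples of $\eta$ in $[0,\beta']$. The grade of a nonzero gain $g$ is the largest $b\in G'$ with $n^b\le g$, so that $\min(g,n^{\beta'})<n^{b+\eta}$. Put
\[
s(b)=\max(0,\ \beta'-b-2\eta).
\]
Call $(a,b)\in G\times G'$ \emph{affordable} if $a=-1$ or $a+s(b)\le\alpha+\eta$. By Lemma~\ref{lem:pack}, there is an interpolant $M_{a,b}(x,y)$ between the statements that $(x,y]$ contains at least $n^{s(b)}$, and at least $n^{s(b)-\eta}$, disjoint intervals satisfying $D_{a,b}$. The interpolant in the claim is
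\begin{equation}\label{eq:knapsack}
\Pi_{\alpha+3\eta}(x,y)\ \land\bigvee_{(a,b)\text{ affordable}}M_{a,b}(x,y).
\end{equation}

Suppose that there is an anchored $(\alpha,\beta')$-run on $(x,y]$. The first conjunct holds by~\eqref{eq:anchored}. Split the run into detours. Their gains, each truncated at $n^{\beta'}$, sum to at least $n^{\beta'}$. So for some $(a,b)$, the number $m\ge1$ of detours with cost of grade $a$ and gain of grade $b$ satisfies
\[
m\cdot n^{b+\eta}\ \ge\ n^{\beta'}/|G\times G'|.
\]
For large $n$ this gives $m\ge n^{s(b)}$, and hence $M_{a,b}(x,y)$. If $a\neq-1$, then these detours cost more than $n^{s(b)}n^{a-\eta}$ in total. So $(a,b)$ is affordable.

Suppose conversely that~\eqref{eq:knapsack} holds, by way of $(a,b)$. Choose exactly $\lceil n^{s(b)-\eta}\rceil$ disjoint intervals in $(x,y]$ that satisfy $D_{a,b}$. For large $n$ this number is at most $n^{s(b)}$. On each of them replace $\pi$ by a detour which is an $(a+\eta,b-\eta)$-run. These detours cost $0$ if $a=-1$, and at most $n^{s(b)+a+\eta}\le n^{\alpha+2\eta}$ in total otherwise. The resulting anchored run on $(x,y]$ has cost at most $n^{\alpha+4\eta}+n^{\alpha+2\eta}\le n^{\alpha+5\eta}$, and gain at least $n^{s(b)-\eta}n^{b-\eta}\ge n^{\beta'-4\eta}$. This proves the claim.

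\smallskip\noindent\emph{All runs.}
If a run is not avoiding, cut it where it first and last meets $\pi$. It is then an anchored run, possibly preceded by an avoiding run and a transition, and possibly followed by a transition and an avoiding run. Lemma~\ref{lem:concat} gives an interpolant with error $10\eta=\varepsilon$.
\end{proof}

Two weights are enough to deal with any number of them.

\begin{lemma}\label{lem:many}
Let each transition of an automaton have $d$ weights, whose sums along a run are $W_1,\ldots,W_d$. Fix states $p,q$, bounds $\ell_i\in\Q\cup\set{-\infty}$ and $u_i\in\Q\cup\set{\infty}$, and a rational $\varepsilon>0$. Let $R^s(x,y)$ say that some run from $p$ to $q$ on $(x,y]$ has $n^{\ell_i-s}\le W_i\le n^{u_i+s}$ for all $i$. Then $R^0\prec R^\varepsilon$.
\end{lemma}
\begin{proof}
Let $\eta=\varepsilon/3$, and let $u$ be a rational above all finite $u_i$. Define the cost of a transition to be the maximum of its $i$-th weight times $n^{u-u_i}$, over the $i$ with $u_i<\infty$, or $0$ if there is no such $i$. A run which obeys the upper bounds in $R^0$ costs at most $dn^u\le n^{u+\eta}$. A run of cost at most $n^{u+\varepsilon}$ obeys the upper bounds in $R^\varepsilon$.

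For the lower bounds, suppose that a run has $W_i\ge T_i>0$ for all $i$ in a set $I$. We claim that it can be cut into at most $2|I|+1$ parts, and each $i\in I$ assigned to a part with $W_i\ge4^{-|I|}T_i$, so that a part with several indices is a single transition. If $I$ is nonempty, write the run as $\rho\,t\,\rho'$, where $t$ is the first transition at which some partial sum $W_i$ with $i\in I$ reaches $T_i/2$. Assign this $i$ to whichever of $\rho$ and $t$ carries at least $T_i/4$. For every other $j\in I$, one of $t$ and $\rho'$ carries at least $T_j/4$. Assign $j$ to $t$ in the first case, and apply induction to $\rho'$ and the remaining indices.

The interpolant guesses such a cutting, with the states at the cuts, and an assignment of the indices with $\ell_i>-\infty$. For a single transition, it checks directly that the cost is at most $n^{u+\eta}$ and that $W_i\ge n^{\ell_i-\eta}$ for the assigned $i$. Any other part has at most one index $i$. For such a part it uses the $(u+\eta,\ell_i-\eta)$-interpolant with error $\eta$ from Lemma~\ref{lem:runs}, with $W_i$ as the gain, or the $(u+\eta,-\infty)$-interpolant if there is no index. For large $n$ this formula follows from $R^0$. It implies that there is a run of cost at most $(2d+1)n^{u+2\eta}\le n^{u+\varepsilon}$ with $W_i\ge n^{\ell_i-2\eta}$ for all $i$.
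\end{proof}

\section{Forests}\label{sec:forests}
The tests of a certificate concern intervals that overlap in arbitrary ways. In this section we replace them by nested intervals, with a depth of nesting that does not depend on $n$. The construction is in the spirit of Simon's factorisation forests~\cite{Simon90} and of the hierarchical automata of~\cite{BC06}. We then use it twice, for projection and for emptiness.

The parameters are integers $d,H,K$ and a number $\sigma$ of the form $1/k$. A \emph{label} is a vector $\lambda\in\set{-\infty,0,\sigma,2\sigma,\ldots,K}^d$. A \emph{tree} is a finite ordered tree with a label at every node and, in addition, a letter at every leaf. A \emph{forest} is a finite or infinite sequence of trees of height at most $H$. Its \emph{yield} is the word formed by its leaves, and we identify a node with the interval of leaves below it. Write
\[
\ex t=\min(K,\log_n t),\qquad \ex 0=-\infty .
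\]
A tree or forest is \emph{$\tau$-correct} at $n$ if for every inner node $v$ and every $i\le d$,
\[
\lambda_i(v)\quad\text{is within $\tau$ of}\quad\Big\langle\sum_{u\text{ a child of }v}n^{\lambda_i(u)}\Big\rangle .
\]
Here $-\infty$ is within $\tau$ of itself and of nothing else. We apply \mso to a forest by writing it as a word with labelled brackets. Since the height is bounded, the tree structure is definable in this word.

\begin{lemma}\label{lem:forest}
Given a certificate, one can compute $d,H,K,\sigma$ and an \mso sentence $\chi$ such that, for large $n$:
\begin{enumerate}
\item every exactly annotated word is the yield of a $\sigma$-correct forest satisfying $\chi$;
\item the yield of every $3\sigma$-correct forest satisfying $\chi$ is admissibly annotated.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the certificate have slack $\delta$ and $d$ tests, the $i$-th one given by $\iota_i,P_i,\alpha_i$. Let $K\ge1$ exceed every $\alpha_i+\delta$, and put
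\[
\eta=\delta/10,\qquad H=3d\lceil K/\eta\rceil+1,\qquad \sigma\le\eta/(3H).
\]
For a finite interval $I$, let $c_i(I)=\ex t$, where $t$ is the number of positions in $I$ that satisfy $P_i$. Call a forest \emph{proper} if the following hold for every $i$.
\begin{enumerate}
\item[(a)] A leaf has $\lambda_i=0$ if it satisfies $P_i$ in the yield, and $\lambda_i=-\infty$ otherwise.
\item[(b)] If $v$ has more than two children, then every child $u$ satisfies $\max(0,\lambda_i(u))\ge\lambda_i(v)-3\eta$.
\item[(c)] The roots after the first either all have $\lambda_i=-\infty$, or all have $\lambda_i\ge K-\eta$.
\end{enumerate}
The function $(t_1,t_2,\ldots)\mapsto\ex{\sum_j n^{t_j}}$ does not increase distances in the maximum norm, and it computes $c_i$ at a node from $c_i$ at the children. So in a $3\sigma$-correct forest with property (a),
\begin{equation}\label{eq:labels}
\lambda_i(v)\text{ is within $3\sigma H\le\eta$ of } c_i(v),\quad\text{for every node $v$.}
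\end{equation}

\smallskip\noindent\emph{Proper forests estimate every interval.}
For a nonempty finite interval $I$, let $e_i(I)$ be the largest $\lambda_i(v)$ over the nodes $v\subseteq I$. It is \mso-definable. We claim that in a proper $3\sigma$-correct forest, for large $n$,
\begin{equation}\label{eq:estimate}
e_i(I)\text{ is within $\delta/2$ of }c_i(I).
\end{equation}
If $P_i$ does not occur in $I$, both are $-\infty$. Otherwise $0\le e_i(I)\le c_i(I)+\eta$, by (a) and~\eqref{eq:labels}. The maximal nodes contained in $I$ form at most $2H+1$ groups of consecutive siblings, where the roots count as siblings. We bound $c_i$ on each group.
\begin{itemize}
\item On a group of at most two nodes it is at most $e_i(I)+\eta+\log_n2$.
\item On a larger group with parent $v$ it is at most $\lambda_i(v)+\eta\le e_i(I)+4\eta$, by (b).
\item On a group of roots it is at most $e_i(I)+\eta$. Indeed, by (c), either only the first root contributes, or $e_i(I)\ge K-\eta$.
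\end{itemize}
Adding up the groups gives $c_i(I)\le e_i(I)+5\eta$ for large $n$, which proves~\eqref{eq:estimate}.

\smallskip\noindent\emph{Every word has a proper $\sigma$-correct forest.}
The \emph{level} of an interval $I$ is the vector of the integers $\lfloor\max(0,c_i(I))/\eta\rfloor$. It is monotone in $I$, and its sum $l$ is at most $d\lceil K/\eta\rceil$. For nonempty finite $I$ we build a tree of height at most $3l+1$, in which a node with more than two children has the same level as each of them.

If $l=0$, make all positions children of the root. Otherwise cut $I$ from left to right into \emph{chunks}, each as short as possible subject to having the level of $I$. This leaves a remainder of smaller level. A chunk without its last position also has smaller level. The children of the root are the union of the chunks, and the remainder. The children of the union are the chunks. The children of a chunk are the chunk without its last position, and that position. Omit the empty intervals, and continue by induction in those of smaller level.

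For a finite word, use one tree. For an $\omega$-word, let the first tree cover all occurrences of those $P_i$ that occur finitely often, and let each later tree contain at least $n^K$ occurrences of every other $P_i$. Label the leaves as in (a). Label the inner nodes from the bottom up, by rounding down the value in the definition of correctness. The forest is $\sigma$-correct, and (b) and (c) follow from~\eqref{eq:labels}.

\smallskip
Finally, let $\chi$ say that the forest is proper, that its yield satisfies the sentence of the certificate, and that every interval $I$ selected by $\iota_i$ has $e_i(I)\le\alpha_i+\delta/2$ if the test is upper, and $e_i(I)\ge\alpha_i-\delta/2$ if it is lower. Both items follow from~\eqref{eq:estimate}. The truncation at $K$ is harmless because $K>\alpha_i+\delta$.
\end{proof}

The \emph{sort} of a tree consists of its root label and of its type, for the quantifier rank of $\chi$. There are finitely many sorts. The sort of a tree that is not a leaf is determined by the root label and by the product of the types of the subtrees at the children. Whether a forest satisfies $\chi$ is an \mso-definable property of the sequence of sorts of its trees. In the next two lemmas the certificate need not be total.

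\begin{lemma}\label{lem:project}
For every certificate,
\[
\text{the word has an exact annotation}\quad\prec\quad\text{the word has an admissible annotation.}
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:forest}. Let $T^\tau_{h,s}(x,y)$ say that the factor $(x,y]$, with some annotation, is the yield of a $\tau$-correct tree of sort $s$ and height at most $h$. We show
\[
T^{\sigma}_{h,s}\ \prec\ T^{2\sigma}_{h,s}
\]
by induction on $h\le H$. For $h=0$ the two relations are equal and \mso-definable.

Let $\theta_{h,s}$ be the interpolants for height $h$. On top of their certificates, label each position by the types of the annotated words before it and after it. This labelling can be checked in \mso. Given it, a finite automaton can evaluate $\theta_{h,s}(x,y)$ for $x<y$ by reading only $(x,y]$.

Consider the automaton which guesses a factorisation of its input into nonempty factors, guesses a sort $s'$ for each factor, checks $\theta_{h,s'}$ on that factor, and multiplies the types. On the last transition of a factor with root label $\lambda'$ its weights are $n^{\lambda'_1},\ldots,n^{\lambda'_d}$. All other weights are $0$. A root with label $\lambda$ placed above these factors meets the condition for $\sigma$-correctness if and only if $n^{\ell_i}\le W_i\le n^{u_i}$ for all $i$, where
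\[
(\ell_i,u_i)=\begin{cases}
(-\infty,\,-2)&\text{if }\lambda_i=-\infty,\\
(\lambda_i-\sigma,\,\lambda_i+\sigma)&\text{if }0\le\lambda_i<K-\sigma,\\
(\lambda_i-\sigma,\,\infty)&\text{otherwise.}
\end{cases}
\]
If these bounds are relaxed by $\sigma$, the root still meets the condition for $2\sigma$-correctness. So we may take for $\theta_{h+1,s}$ the disjunction of $\theta_{h,s}$ with the interpolants given by Lemma~\ref{lem:many}, for $\varepsilon=\sigma$ and for the final states that produce the sort $s$. Errors do not add up over the induction, since correctness is a separate condition at each node.

The interpolant in the lemma says that the word can be cut into finite intervals satisfying $\theta_{H,s_1},\theta_{H,s_2},\ldots$, for a sequence of sorts that makes $\chi$ true. It is correct by the two items of Lemma~\ref{lem:forest}.
\end{proof}

\begin{lemma}\label{lem:empty}
There is an algorithm which inputs a certificate and satisfies, for large~$n$,
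\begin{align*}
\text{some word has an exact annotation}&\ \Rightarrow\ \text{the answer is yes}\\
&\ \Rightarrow\ \text{some word has an admissible annotation.}
\end{align*}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:forest}. For each type, the nonempty sequences of sorts whose types multiply to it form a regular language. By Parikh's theorem~\cite{Parikh66}, its commutative image is a computable finite union of linear sets $\set{b+\sum_jk_jp_j: k_j\in\mathbb N}$. Let the integer $C$ bound, in each of these linear sets, the sum of all entries of $b,p_1,p_2,\ldots$. Put $n_0=(2C)^{1/\sigma}$.

We claim that if $n,n'\ge n_0$, then for every tree that is $\tau$-correct at $n$ there is a tree of the same sort, and of no greater height, that is $(\tau+\sigma)$-correct at $n'$. The proof is by induction on the height, and leaves are kept. Write the commutative image of the sequence of sorts at the children of the root as $b+\sum_jk_jp_j$. Let
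\[
k'_j=\big\lceil (n')^{\log_nk_j}\big\rceil ,
\]
with $k'_j=0$ when $k_j=0$. Some sequence of sorts has image $b+\sum_jk'_jp_j$ and the same product of types. It uses only sorts from the old sequence, so by induction it is realised by trees that are $(\tau+\sigma)$-correct at $n'$. Place them under a root with the old label. To check this root, fix $i$. Let $\mu$ be the largest of the numbers $\lambda_i(s)$ for sorts $s$ occurring in $b$, and $\log_nk_j+\lambda_i(s)$ for sorts $s$ occurring in $p_j$. The old sum over the children lies between $n^\mu$ and $Cn^\mu$. The new one lies between $(n')^\mu$ and $2C(n')^\mu$. Their logarithms, to bases $n$ and $n'$, both lie in $[\mu,\mu+\sigma]$. This proves the claim.

At $n_0$ all the numbers $n_0^{\lambda_i}$ are integers. So the condition for $2\sigma$-correctness at a node is checked by a finite automaton, which reads the sorts of the children and adds up integers as far as $n_0^K$. We can therefore compute, height by height, the sorts of the trees of height at most $H$ that are $2\sigma$-correct at $n_0$. The algorithm answers yes if some finite or infinite sequence of these sorts makes $\chi$ true. This is decidable by B\"uchi's theorem.

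An exactly annotated word at $n$ gives a $\sigma$-correct forest satisfying $\chi$, and hence a $2\sigma$-correct one at $n_0$. A $2\sigma$-correct forest at $n_0$ satisfying $\chi$ gives a $3\sigma$-correct one at $n$, whose yield is admissibly annotated.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}
As usual, we treat positions as singleton sets, and free set variables as part of the alphabet. The following is the closure property announced in the introduction. Note that it does not weaken the pair at all.

\begin{theorem}\label{thm:closure}
If $A\prec B$ are properties, then $\exists X\,A\ \prec\ \exists X\,B$.
\end{theorem}
\begin{proof}
Take a total certificate and an interpolant $\theta$ for $A\prec B$. Form a new certificate, in which $X$ is part of the annotation and $\theta$ is added to the sentence. For large $n$, a word that satisfies $\exists X\,A$ has an exact annotation for it, and a word with an admissible annotation satisfies $\exists X\,B$. Apply Lemma~\ref{lem:project}.
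\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
By induction on the formula, $\varphi^s\prec\varphi^t$ for all rationals $s<t$. For an atom $|X|\ge n^\gamma$, apply Lemma~\ref{lem:count} to $(0,y]$ and quantify $y$ existentially. For negation use $(\neg\varphi)^s=\neg(\varphi^{-s})$, and for quantifiers use Theorem~\ref{thm:closure}. Now take the certificate for $\varphi\prec\varphi^\varepsilon$, add the interpolant to its sentence, and apply Lemma~\ref{lem:empty}.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}. We cut $\omega$ into segments on which the logarithm of the position is nearly constant, and give each segment its own parameter.

Fix $\varphi$ and $\varepsilon$. Each occurrence of $\UU$ has one exponent in $\varphi$ and another in $\varphi^\varepsilon$. Call the smaller one $\alpha$ and the larger one $\beta=\alpha+\varepsilon$, and put $\gamma_1=\alpha+\varepsilon/3$ and $\gamma_2=\alpha+2\varepsilon/3$. Choose a rational $0<\eta<1/2$ so that every occurrence with $\alpha>0$ satisfies
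\begin{equation}\label{eq:eta}
(1+2\eta)\alpha\le\gamma_1,\qquad\gamma_2+\eta\le(1-2\eta)\beta,\qquad2\eta\le\gamma_2 .
\end{equation}
For a number $N>1$, let $n_j=N^{(1+\eta)^j}$. A \emph{segmented word} is an $\omega$-word with a marked partition into consecutive finite intervals $E_0,E_1,\ldots$. It is \emph{$N$-good} if
\[
n_j^{1-\eta}\le|E_j|\le n_j^{1+\eta}\qquad\text{for all }j .
\]
An annotation of a segmented word is called admissible if for every $j$, its restriction to $E_j$ is an admissible annotation of that finite word, at the parameter $n_j$.

For sets $A,B$ of segmented words, write $A\ll B$ if there are a total certificate and an \mso sentence $\theta$ such that $A\Rightarrow\theta\Rightarrow B$ holds for large $N$, for every $N$-good word and every admissible annotation. As with $\prec$, this is compatible with Boolean operations, and $A\ll A$ when $A$ is \mso-definable.

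\begin{lemma}\label{lem:segproj}
If $A\ll B$ then $\exists X\,A\ll\exists X\,B$.
\end{lemma}
\begin{proof}
Take a certificate and a sentence $\theta$ for $A\ll B$. The truth of $\theta$ is an \mso-definable property of the sequence of types of the annotated segments. For each type $m$, Lemma~\ref{lem:project} gives an interpolant $\theta_m$ between the following two properties of a finite word: it has type $m$ for some $X$ and some exact annotation; it has type $m$ for some $X$ and some admissible annotation. Let $\theta'$ say that there are types $m_0,m_1,\ldots$ which make $\theta$ true, such that $E_j$ satisfies $\theta_{m_j}$ for every $j$.

Since $n_j\ge N$, all parameters are large when $N$ is. If some $X$ satisfies $A$, annotate every segment exactly. Then $\theta$ holds, and the resulting types witness $\theta'$. If $\theta'$ holds, choose on each $E_j$ a set and an admissible annotation of type $m_j$. Together they satisfy $\theta$, and so the union of the sets satisfies $B$.
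\end{proof}

\begin{lemma}\label{lem:atom}
Let $\alpha<\beta$ belong to an occurrence of $\UU$. Then, with both sides requiring $X$ to be finite and nonempty,
\[
\max X\notin E_0\ \land\ |X|\ge(\max X)^\beta\qquad\ll\qquad|X|\ge(\max X)^\alpha .
\]
\end{lemma}
\begin{proof}
If $\alpha\le0$, it suffices to say that $X$ is finite and nonempty. Assume $\alpha>0$. For large $N$ we have $j+1\le n_j^\eta$ for all $j$. So in an $N$-good word, a position $t\in E_j$ satisfies
\[
t\le(j+1)n_j^{1+\eta}\le n_j^{1+2\eta},\qquad\text{and}\qquad t\ge n_{j-1}^{1-\eta}\ge n_j^{1-2\eta}\quad\text{if }j\ge1 .
\]
Choose $R$ with $(1+\eta)^{-R}\le\eta$. The segments before $E_{j-R}$, if there are any, have total length at most $j\cdot n_{j-R}\le n_j^{2\eta}$.

For $r\le R$, Lemma~\ref{lem:count} gives an interpolant $\theta_r$ on finite words for
\[
|X|\ge n^{\gamma_2(1+\eta)^r}\quad\prec\quad|X|\ge n^{\gamma_1(1+\eta)^r}.
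\]
On $E_{j-r}$ these two thresholds are $n_j^{\gamma_2}$ and $n_j^{\gamma_1}$. Let $\theta$ say that $X$ is finite and nonempty, and that for the $j$ with $\max X\in E_j$, there is $r\le\min(R,j)$ such that $E_{j-r}$ satisfies $\theta_r$. If $\theta$ holds, then $|X|\ge n_j^{\gamma_1}\ge(\max X)^\alpha$ by~\eqref{eq:eta}. If $\theta$ fails for a finite nonempty $X$ with $j\ge1$, then by~\eqref{eq:eta}, for large $N$,
\[
|X|<(R+1)n_j^{\gamma_2}+n_j^{2\eta}\le n_j^{\gamma_2+\eta}\le(\max X)^\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula $\UU^\gamma X.\,\psi$ says that for every position $y$ there is a finite $X$ with $\max X>y$ that satisfies $\psi$ and $|X|\ge(\max X)^\gamma$. Its meaning does not change if we also require $\max X\notin E_0$. So by Lemmas~\ref{lem:segproj} and~\ref{lem:atom}, induction gives $\psi\ll\psi^\varepsilon$ for the positive subformulas $\psi$ of $\varphi$, and $\psi^{-\varepsilon}\ll\psi$ for the negative ones. In particular we compute a certificate and a sentence $\theta$ for $\varphi\ll\varphi^\varepsilon$, over a one-letter alphabet.

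For each type $m$, extend this certificate by requiring that the annotated word is finite and has type $m$, and by two tests which say that its length is between $n$ and $n^{1+\eta/2}$. Lower the slack to at most $\eta/2$, and run the algorithm of Lemma~\ref{lem:empty}. Let $M$ be the set of types for which it says yes. Our answer is yes if some $\omega$-sequence of types from $M$ makes $\theta$ true, which is decidable by B\"uchi's theorem.

To see that this is correct, take $N$ large. Suppose that $\varphi$ is true. Take segments of lengths $\lceil n_j\rceil$, and annotate each of them exactly. The word is $N$-good, so it satisfies $\theta$. The types of its segments belong to $M$, so the answer is yes. Suppose that the answer is yes, by way of $m_0,m_1,\ldots$. For each $j$, choose a word with an annotation that is admissible at $n_j$ for the certificate extended for $m_j$. The concatenation is $N$-good, is admissibly annotated, and satisfies $\theta$. Hence $\varphi^\varepsilon$ is true.
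\end{proof}

\section{Exact thresholds}\label{sec:exact}
We end by asking how much of the exact semantics is captured by Theorem~\ref{thm:main}. Let $\varphi(\gamma_1,\ldots,\gamma_k)$ be a sentence with $k$ occurrences of $\UU$, whose exponents are regarded as independent real variables.

\begin{corollary}\label{cor:generic}
There is an algorithm which inputs $\varphi$ and an oracle for rational approximations of $\bar\gamma\in\mathbb R^k$, and which outputs the truth value of $\varphi(\bar\gamma)$ whenever it halts. For every $\varphi$, it halts for all $\bar\gamma$ outside a closed set of Lebesgue measure zero.
\end{corollary}
\begin{proof}
Change the signs of the coordinates that belong to negative occurrences. Then the set $T$ of vectors at which $\varphi$ is true is downward closed, and passing from $\varphi$ to $\varphi^s$ subtracts $s\mathbf1$, where $\mathbf1=(1,\ldots,1)$. If $\bar\gamma$ is on the boundary of $T$ and $t>0$, then $\bar\gamma-t\mathbf1$ is interior to $T$, and $\bar\gamma+t\mathbf1$ is interior to its complement. So the boundary meets each line parallel to $\mathbf1$ at most once, and has measure zero.

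For $\varepsilon=1,\frac12,\frac14,\ldots$, obtain a rational vector $\bar q$ within $\varepsilon$ of $\bar\gamma$ in each coordinate. Apply Theorem~\ref{thm:main}, with tolerance $\varepsilon$, to $\varphi(\bar q+2\varepsilon\mathbf1)$ and to $\neg\varphi(\bar q-2\varepsilon\mathbf1)$. A yes for the first gives $\bar q+\varepsilon\mathbf1\in T$, and hence $\bar\gamma\in T$. A yes for the second gives $\bar\gamma\notin T$ in the same way. If $\bar\gamma$ is not on the boundary, then one of the two sentences is true for small $\varepsilon$, and so gets the answer yes.
\end{proof}

Some exceptions are unavoidable.

\begin{proposition}\label{prop:undecidable}
The exact theory of \msopu is undecidable, already for sentences in which every exponent is $1/2$.
\end{proposition}
\begin{proof}
Let $\omega$ be cut into finite blocks, and let $\mathcal B$ be a family of these blocks. If a set $Y$ contains the last position of every block, then $\UU^{1/2}$ can say that $|Y\cap B|\ge\sqrt{\max B}$ for infinitely many $B\in\mathcal B$. By quantifying over infinite subfamilies, we can also say this for almost all $B\in\mathcal B$. So for sets $S,S'$ we can say that there is a set $Z$, disjoint from both and containing the last positions of the blocks, such that
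\[
|(S\cup Z)\cap B|<\sqrt{\max B}\le|(S'\cup Z)\cap B|\qquad\text{for almost all }B\in\mathcal B .
\]
This implies that $|S\cap B|<|S'\cap B|$ for almost all $B\in\mathcal B$. The converse holds if almost all blocks are of the form $(2^j,2^{j+1}]$, and $S,S'$ avoid the last positions and have boundedly many elements per block.

Given a two-counter machine, consider the sentence which says that there are a partition into blocks and a labelling with the following two properties. First, each block begins with a sequence of configurations, with counters in unary, which leads from the initial configuration to a halting one and has correct control states and zero tests. Second, for every choice of one step in each block, the counters are updated correctly in almost all chosen steps. The first property is \mso-definable. For the second, group the blocks by the chosen instruction, and write each update as two strict inequalities, such as $c<c'<c+2$, with delimiters supplying the extra positions.

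If the sentence is true, then almost every block holds a halting run, since otherwise we could choose a faulty step in infinitely many blocks. If the machine halts, then the sentence is witnessed by writing its run at the start of the blocks $(0,2^i]$ and $(2^j,2^{j+1}]$, for a large $i$ and all $j\ge i$.
\end{proof}

Our proofs lose constant factors freely, and they use that a detour has only two ends. We do not know whether Theorem~\ref{thm:cost} remains true with a tolerance of a constant factor in place of $n^\varepsilon$, or whether it holds for trees.

\end{document}
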